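\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\veczero}{\mathbf{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\subgZ}{\partial_{\ZZ}}

\begin{document}

\title{A Short Proof of the Integral Biconjugacy of \\
Integrally Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integral convexity is a property shared by most function classes
of discrete convex analysis.
Murota and Tamura proved that an integer-valued integrally convex function
has an integral subgradient at each point of its effective domain
and is equal to its integral biconjugate.
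This paper derives both theorems directly from the definition
of integral convexity.
A multiple of the $\ell_1$-norm is added to make the function nonnegative,
and the terms of the norm are then exchanged, one at a time,
for linear terms with integer coefficients.
The proof needs neither the Fourier--Motzkin elimination
nor the polyhedral structure of the effective domain.
\end{abstract}

\section{Introduction}
\label{SCintro}

Integrally convex functions were introduced by Favati--Tardella \cite{FT90}.
They include the separable convex, L-convex and M-convex functions
of discrete convex analysis, together with many of their relatives;
see the monograph \cite{Mur03} and the survey \cite{MT23}.

The subject of this paper is the duality of these functions over the integers.
Let $f: \ZZ^n \to \ZZ \cup \{+\infty\}$ be a function whose effective domain
$\dom f = \{ x \in \ZZ^n \mid f(x) < +\infty \}$ is nonempty,
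as is assumed throughout.
Its \emph{integral conjugate} and \emph{integral biconjugate} are the functions
on $\ZZ^n$ given by
\begin{equation} \label{conjdef}
 f^{\bullet}(p) = \sup_{y \in \ZZ^n} \{ \langle p, y \rangle - f(y) \},
 \qquad
 f^{\bullet\bullet}(x)
   = \sup_{p \in \ZZ^n} \{ \langle p, x \rangle - f^{\bullet}(p) \},
\end{equation}
and its \emph{integral subdifferential} at $x \in \dom f$ is the set
\begin{equation} \label{subgdef}
 \subgZ f(x) = \{ p \in \ZZ^n \mid
   f(y) \geq f(x) + \langle p, y - x \rangle \ \ (y \in \ZZ^n) \}
\end{equation}
of \emph{integral subgradients}.

Murota--Tamura \cite{MT20} proved that, if $f$ is integrally convex, then
$\subgZ f(x) \neq \emptyset$ for every $x \in \dom f$,
and $f^{\bullet\bullet} = f$ on all of $\ZZ^n$.%
\footnote{Statements in \cite{MT20,MT22} are cited
by their numbers in the arXiv versions.}
Their proof has two parts.
\begin{itemize}
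\item
The real subdifferential is nonempty by convex extensibility,
and a local optimality criterion of \cite{FT90}
reduces it to a finite system of inequalities.
The Fourier--Motzkin elimination is applied to this system.
The inequalities it generates are shown to be redundant,
and an integer solution is found by back substitution.
\item
Subgradients give $f^{\bullet\bullet} = f$ only on $\dom f$.
To reach the other points, the convex hull of $\dom f$
is shown to be a rational polyhedron by an analysis of its faces,
and a biconjugacy lemma of Murota \cite[Lemma 4.2]{Mur98} is invoked.
\end{itemize}
The later treatments in \cite[Section 4]{MT22} and \cite[Section 5]{MT23}
also obtain integral subgradients through the elimination.

We prove both theorems, with no additional hypothesis,
by a single induction on the coordinates.
The statements are not new. The proof is simpler in the following respects.
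\begin{enumerate}
\item
Points inside and outside $\dom f$ are handled by the same argument.
The second part above, with its polyhedral theorem
and its external lemma, disappears.
\item
No system of inequalities is formed.
Each coordinate of the required vector
is read off from a convex function of one integer variable.
\item
No earlier theorem is used, not even the existence of a real subgradient.
\end{enumerate}

Several ingredients have precedents.
Fixing a linear functional one coordinate at a time
is the scheme of the classical proof of the Hahn--Banach theorem.
It is also what the back substitution of \cite{MT20} does,
and the redundancy lemma there \cite[Lemma 4.2]{MT20} rests, as our proof does,
on the fact that passing to the integral neighborhood
leaves integer coordinates unchanged.
Adding a large multiple of a norm is the familiar device of exact penalization.
The computation in Lemma~\ref{LMround} is that of \cite[Proposition 2.1]{MT22},
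and the convexity \eqref{hconvex} is an instance
of the projection theorem of Moriguchi--Murota \cite{MM19};
both are proved here in a few lines.
What we add is the exchange of penalty terms for linear terms,
which makes these elementary facts sufficient.

Section~\ref{SCdef} recalls the definition of integral convexity.
The theorems are stated in Section~\ref{SCres},
where they are reduced to one assertion, which is proved in Section~\ref{SCproof}.
Section~\ref{SCconcl} describes a by-product of the proof.

\section{Integrally Convex Functions}
\label{SCdef}

Only the definition \cite{FT90}, \cite[Section 3.4]{Mur03} will be needed.
The \emph{integral neighborhood} of $u \in \RR^n$ is
\[
 N(u) = \{ w \in \ZZ^n \mid |w_i - u_i| < 1 \ (i = 1,\ldots,n) \}.
\]
Every $w \in N(u)$ clearly satisfies
\begin{align}
 & u_i \in \ZZ \ \Longrightarrow \ w_i = u_i , \label{Nint} \\
 & u_i \geq 0 \ \Longrightarrow \ w_i \geq 0, \qquad
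   u_i \leq 0 \ \Longrightarrow \ w_i \leq 0 . \label{Nsign}
\end{align}
The \emph{local convex extension} of $f$ is the function on $\RR^n$ given by
\begin{equation} \label{locext}
 \tilde f(u) = \min \Big\{ \sum_{w \in N(u)} \lambda_w f(w) \ \Big| \
   \sum_{w \in N(u)} \lambda_w w = u, \
   \sum_{w \in N(u)} \lambda_w = 1, \ \lambda_w \geq 0 \Big\},
\end{equation}
with the convention $0 \cdot (+\infty) = 0$.
By \eqref{Nint} it agrees with $f$ on $\ZZ^n$.
The function $f$ is \emph{integrally convex} if $\tilde f$ is convex.
This property is unaffected by translating the variable by an integer vector
and by adding a constant.

\section{Results}
\label{SCres}

\subsection{Integral subgradients}

We prove the following form of subdifferentiability,
in which the point $x$ need not belong to $\dom f$.

\begin{theorem}[Integral affine minorants] \label{THminorant}
Let $f: \ZZ^n \to \ZZ \cup \{+\infty\}$ be integrally convex.
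For any $x \in \ZZ^n$ and any integer $c \leq f(x)$,
there exists $p \in \ZZ^n$ such that
\begin{equation} \label{minorant}
 f(y) \geq c + \langle p, y - x \rangle \qquad (y \in \ZZ^n).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{SCproofmain}.
\end{proof}

\begin{theorem}[Integral subdifferentiability {\cite[Theorem 3.1]{MT20}}]
\label{THsubg}
If $f: \ZZ^n \to \ZZ \cup \{+\infty\}$ is integrally convex,
then $\subgZ f(x) \neq \emptyset$ for every $x \in \dom f$.
\end{theorem}
\begin{proof}
Take $c = f(x)$ in Theorem~\ref{THminorant}.
\end{proof}

\subsection{Integral biconjugacy}

\begin{theorem}[Integral biconjugacy {\cite[Theorem 3.2]{MT20}}]
\label{THbiconj}
If $f: \ZZ^n \to \ZZ \cup \{+\infty\}$ is integrally convex,
then $f^{\bullet\bullet}(x) = f(x)$ for every $x \in \ZZ^n$.
\end{theorem}
\begin{proof}
The inequality $f^{\bullet\bullet}(x) \leq f(x)$ is immediate from \eqref{conjdef}.
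For an integer $c \leq f(x)$, the vector $p$ in \eqref{minorant} satisfies
$f^{\bullet}(p) \leq \langle p, x \rangle - c$,
so that $f^{\bullet\bullet}(x) \geq c$.
Take $c = f(x)$ if $f(x)$ is finite, and let $c \to +\infty$ otherwise.
\end{proof}

\section{Proofs}
\label{SCproof}

\subsection{Rounding a point of a segment}

Integral convexity enters only through the following lemma.
It will be applied to terms $\varphi_i(t)$ that are linear
or equal to $K|t|$ with $K \geq 0$.

\begin{lemma} \label{LMround}
Let $f$ be integrally convex, and let $g = f + \Phi$, where
$\Phi(y) = \sum_{i=1}^n \varphi_i(y_i)$ and each $\varphi_i$ has the form
$\varphi_i(t) = \max(a_i t, b_i t)$ with $a_i, b_i \in \RR$.
If $y, z \in \dom f$ and $u = (1-\theta) z + \theta y$ with $0 \leq \theta \leq 1$,
then some $w \in N(u)$ satisfies
\[
 g(w) \leq (1-\theta) g(z) + \theta g(y).
\]
\end{lemma}
\begin{proof}
Let $(\lambda_w)$ attain the minimum in \eqref{locext}.
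Each $\varphi_i$ is linear on $t \geq 0$ and on $t \leq 0$,
so \eqref{Nsign} gives $\sum_w \lambda_w \Phi(w) = \Phi(u)$.
Since $\tilde f + \Phi$ is convex,
\[
 \sum_{w \in N(u)} \lambda_w g(w) = \tilde f(u) + \Phi(u)
 \leq (1-\theta) g(z) + \theta g(y).
\]
At least one value $g(w)$ is no larger than the average on the left.
\end{proof}

\subsection{Proof of Theorem~\ref{THminorant}}
\label{SCproofmain}

Replacing $f(y)$ by $f(x+y) - c$, we may suppose that $x = \veczero$ and $c = 0$.
Thus $0 \leq f(\veczero) \leq +\infty$.
We find an integer $K \geq 0$ and integers $p_1, \ldots, p_n$ such that
\begin{equation} \label{invariant}
 f(y) - \sum_{i \leq k} p_i y_i + K \sum_{i > k} |y_i| \ \geq \ 0
 \qquad (y \in \ZZ^n)
\end{equation}
holds for $k = 0, 1, \ldots, n$. The case $k = n$ is the theorem.

\paragraph{Choice of $K$.}
Fix $z \in \dom f$ and an integer $M \geq 0$ such that
$f \geq f(z) - M$ on the finite set $z + \{-1,0,1\}^n$.
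For $y \in \dom f \setminus \{z\}$,
put $r = \| y - z \|_1 \geq 1$ and $u = z + (y-z)/r$.
Then $N(u) \subseteq z + \{-1,0,1\}^n$,
and Lemma~\ref{LMround} with $\Phi = 0$ gives
$f(z) - M \leq f(z) + (f(y) - f(z))/r$.
Therefore
\[
 f(y) \geq f(z) - M \| y - z \|_1 ,
\]
which is also true for $y = z$ and for $y \notin \dom f$.
Set $K = |f(z)| + M \|z\|_1 + M$.
For $y \neq \veczero$ we have $\|y\|_1 \geq 1$, and hence $f(y) \geq -K \|y\|_1$.
The same inequality holds for $y = \veczero$, since $f(\veczero) \geq 0$.
This is \eqref{invariant} for $k = 0$.

\paragraph{Choice of $p_k$.}
Suppose that \eqref{invariant} holds for $k-1$, and define
\begin{align*}
 g(y) &= f(y) - \sum_{i < k} p_i y_i + K \sum_{i > k} |y_i|
   && (y \in \ZZ^n), \\
 h(t) &= \inf \{ g(y) \mid y \in \ZZ^n, \ y_k = t \}
   && (t \in \ZZ).
\end{align*}
The hypothesis says that $h(t) \geq -K|t|$ for all $t$,
and we need an integer $p_k$ with $h(t) \geq p_k t$ for all $t$.
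As $g$ is integer-valued, each $h(t)$ is attained
and belongs to $\ZZ \cup \{+\infty\}$.

The function $h$ is convex:
for integers $a < t < b$ with $a, b \in \dom h$,
\begin{equation} \label{hconvex}
 h(t) \leq (1-\theta) h(a) + \theta h(b), \qquad \theta = \frac{t-a}{b-a}.
\end{equation}
Indeed, apply Lemma~\ref{LMround} to points $z$ and $y$
attaining $h(a)$ and $h(b)$, respectively.
Then $u_k = t$, so $w_k = t$ by \eqref{Nint}, and thus $h(t) \leq g(w)$.
In particular, $\dom h$ is an interval of integers.
There are two cases.
\begin{itemize}
\item
If $\dom h$ contains both $0$ and $1$, take $p_k = h(1) - h(0)$.
Inequality \eqref{hconvex} for the triples $(0,1,t)$ with $t \geq 2$
and $(t,0,1)$ with $t \leq -1$ shows that
$h(t) \geq h(0) + p_k t$ for all $t$. Moreover, $h(0) \geq 0$.
\item
Otherwise $\dom h$ lies in $\{ t \leq 0 \}$ or in $\{ t \geq 1 \}$.
Take $p_k = K$ or $p_k = -K$, respectively.
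Then $h(t) \geq -K|t| = p_k t$ on $\dom h$.
\end{itemize}
In both cases $p_k$ is an integer and $h(t) \geq p_k t$ for all $t$.
This is \eqref{invariant} for $k$, and the induction is complete.
\qed

\begin{remark}
The penalty serves two purposes.
It keeps $h$ from taking the value $-\infty$,
and it supplies the slope in the second case.
That case covers $h(0) = +\infty$, which can occur only if $x \notin \dom f$.
This is why no description of $\dom f$ by inequalities is required.
\end{remark}

\begin{example}
Consider the function of \cite[Remark 3.1]{MT20}, with $f(0,0,0) = 0$,
$f(1,1,0) = f(0,1,1) = f(1,0,1) = 1$, and $f = +\infty$ elsewhere.
Its real subdifferential at the origin has the fractional vertex $(1/2,1/2,1/2)$.
Since $f \geq 0$, we can start from $K = 0$.
The pairs $(h(0), h(1))$ for $k = 1,2,3$ are $(0,1)$, $(0,0)$ and $(0,0)$,
and the proof produces the integral subgradient $p = (1,0,0)$.
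\end{example}

\section{Concluding Remarks}
\label{SCconcl}

The same induction shows that a real subgradient $q$ of $f$ at $x \in \dom f$
can be rounded to an integral subgradient $p$ with
$\lfloor q \rfloor \leq p \leq \lceil q \rceil$.
Consequently, an integral box that meets the real subdifferential
contains an integral subgradient.
This fact is due to Murota--Tamura \cite[Theorem 1.2]{MT22},
who proved it by the Fourier--Motzkin elimination
and based their Fenchel-type duality theorem on it.

To obtain it, normalize to $x = \veczero$ and $f(\veczero) = 0$,
put $\alpha = \lfloor q \rfloor$ and $\beta = \lceil q \rceil$,
and replace $K|y_i|$ by $\max(-\alpha_i y_i, -\beta_i y_i)$
in \eqref{invariant} and in $g$.
The case $k = 0$ follows from $f(y) \geq \langle q, y \rangle$.
In the induction step, $h$ is convex as before, $h(0) = 0$,
and $h(t) \geq \min(\alpha_k t, \beta_k t)$.
Take $p_k = \min(h(1), \beta_k)$, an integer in $[\alpha_k, \beta_k]$.
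If $h(1)$ is finite, then $h(t) \geq h(1) t$ for all $t$;
together with $h(t) \geq \beta_k t$ for $t \leq 0$, this gives $h(t) \geq p_k t$.
If $h(1) = +\infty$, then $\dom h \subseteq \{ t \leq 0 \}$,
where $h(t) \geq \beta_k t = p_k t$.

\end{document}
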